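\documentclass[12pt,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{a4}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{aprop}{Proposition}[section]
\newtheorem{alemma}[aprop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{subsection}

\newcommand{\Map}{\operatorname{Map}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title{Higher monodromy on compact spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
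\maketitle

\begin{abstract}
On a well-behaved space, the non abelian cohomology sets with constant
coefficients determine the higher groupoids of locally constant stacks. For
compact metric spaces, this assertion is the old problem of whether every
shape equivalence is a strong shape equivalence. We prove it, with no
restriction on the dimension of the spaces, for all coefficients built by
fibrations and finite homotopy limits out of suspensions, $H$-spaces and
classifying spaces of discrete or Lie groups. As an application, every shape
equivalence to an inverse limit of polyhedra of this kind is strong. The proof
rests on a polynomial identity satisfied by finite ring spectra. The case of
arbitrary coefficients is not settled.
\end{abstract}

\tableofcontents

\section*{Introduction}

On a sufficiently regular space $X$, locally constant sheaves are the same
thing as representations of the fundamental groupoid. Polesello and Waschkies
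\cite{PW} proved the corresponding statement for locally constant stacks and
the homotopy 2-groupoid, used it to compute non abelian cohomology, and
predicted the same picture in every degree. For an $\infty$-groupoid $K$, let
$\Gamma(X,K_X)$ be the $\infty$-groupoid of locally constant stacks on $X$ with
values in $K$, and set
$$H(X;K)=\pi_0\Gamma(X,K_X).$$
For $K=BG$ and $K=B\Aut(BG)$, these are the sets of classes of $G$-torsors and
of $G$-gerbes. After the work of To\"en \cite{Toen}, Lurie \cite{HTT,HA} and
Hoyois \cite{Hoyois}, one knows that $\Gamma(X,K_X)$ is the space of
representations in $K$ of a fundamental pro-$\infty$-groupoid $\Pi_\infty(X)$,
which is the usual homotopy type when $X$ is a CW-complex.

Thus higher monodromy determines non abelian cohomology. Does the converse
hold? Let $f\colon X\to Y$ be a map of compacta (compact metrizable spaces).
It is a \emph{shape equivalence} if $H(Y;K)\to H(X;K)$ is bijective for all
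$K$, and a \emph{strong shape equivalence} if
$$f^{-1}\colon\Gamma(Y,K_Y)\lra\Gamma(X,K_X)$$
is an equivalence for all $K$ (see \cite{Mardesic} for the classical theory).
For polyhedra the two notions agree by the Yoneda lemma. Whether they agree for
all compacta is a problem of the 1970's. It comes from a question of Chapman
and Siebenmann \cite{CS} on proper homotopy, and it appears in the list of
Dydak and Segal \cite{DS}. Edwards and Hastings \cite{EH,EHbook} showed that a
shape equivalence can be replaced by a strong one inducing the same shape
morphism, but this does not say that the given map is strong. The behaviour on
fundamental pro-groups was studied by Dydak and Geoghegan \cite{DG}.

The difficulty lies in the automorphisms of a stack. The hypothesis says that
every automorphism over $X$ is \emph{conjugate} to one coming from $Y$, and the
shift of the infinite symmetric group shows that statements of this kind do
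not formally imply surjectivity \cite{Heller}. In infinite dimension one cannot
argue along a Postnikov tower either, since a compactum may carry essential
maps to a sphere which become trivial on every Postnikov section.

To state our result, we need two conditions on a space $F$. Both are required
at every base point. We denote by $\Omega_0F$ the identity component of
$\Omega F$.
\begin{itemize}
\item $F$ is \emph{solvable} if the groups $[A,\Omega F]$ are solvable, of
derived length bounded independently of the space $A$.
\item $F$ is \emph{split} if $\Sigma\Omega_0F$ is a homotopy retract of
$\Sigma\bigvee_\alpha B_\alpha$, where the $B_\alpha$ are finite pointed
complexes, and the cells of $B_\alpha$ other than the base point have
dimensions in $[c_\alpha,\rho c_\alpha]$, with $c_\alpha\geq1$ and $\rho$
independent of $\alpha$.
\end{itemize}
Connected $H$-spaces are solvable. Suspensions of finite complexes, aspherical
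spaces, classifying spaces of Lie groups and simply connected closed
4-manifolds are split. Let $\cA$ be the smallest class of spaces such that
\begin{itemize}
\item[(a)] $\cA$ is stable by finite homotopy limits, filtered homotopy
colimits and retracts (in particular it contains the point);
\item[(b)] if $B\in\cA$ and the fibres of $K\to B$ are all split, or all
solvable, then $K\in\cA$.
\end{itemize}

\begin{mainthm}
Let $f\colon X\to Y$ be a shape equivalence of compacta, of any dimension.
\begin{itemize}
\item[(i)] The map $f^{-1}\colon\Gamma(Y,K_Y)\to\Gamma(X,K_X)$ is an
equivalence for every $K\in\cA$.
\item[(ii)] If $Y$ has the shape of the limit of an inverse sequence of compact
polyhedra belonging to $\cA$, then $f$ is a strong shape equivalence.
\end{itemize}
\end{mainthm}

In (ii) nothing is assumed about the bonding maps, the fundamental groups or
the growth of the dimensions, and the statement is integral and unstable. It
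falls short of a full solution, because we cannot treat an arbitrary finite
complex $K$. We come back to this in the final comments.

Here is the idea of the proof. An automorphism over $X$ which does not come
from $Y$ produces an infinite ``ladder'' of automorphisms over $Y$. Multiplying
by a cohomology class with compact support confines the whole ladder to a
single finite spectrum, and there a polynomial identity forces it to stop.
Several ingredients have well-known ancestors. Infinite families of
self-homotopies are played against finiteness by Hastings and Heller
\cite{HH}. The link between completeness of a group and surjectivity of
self-embeddings is familiar in model theory \cite{Gao}. Cohomology with
coefficients in the loop space is the tool of the depth theorem \cite{FHLT},
and the counting argument which gives the identity is that of Regev
\cite{Regev}.

The plan is the following. In Section \ref{sec1} we reduce the problem to a
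completeness property of the automorphism group of a locally constant stack.
In Section \ref{sec2} we establish this property for the class $\cA$. Appendix
\ref{appA} contains the polynomial identity, and Appendix \ref{appB} the
passage from stable to unstable homotopy.

\section*{Notations and conventions}

We use the words space and $\infty$-groupoid interchangeably. Fibres, limits
and colimits of spaces and spectra are homotopical. We write $\Sph$ for the
sphere spectrum and $\otimes$ for the smash product of spectra.

A \emph{tower} $Y$ is a sequence $Y_1\leftarrow Y_2\leftarrow\cdots$ of finite
simplicial complexes. Up to equivalence, we may and do take the bonding maps
piecewise linear. We set
$$\Map(Y,K)=\varinjlim_j\Map(Y_j,K),\qquad [Y,K]=\pi_0\Map(Y,K).$$
The functor $\Map(Y,\cdot)$ commutes with finite limits and filtered colimits.
Its points are called maps $Y\to K$, and $q_j\colon Y\to Y_j$ denotes the
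projection. A compactum $Y$ is the limit of a sequence of compact polyhedra,
and for the resulting tower one has $\Gamma(Y,K_Y)\simeq\Map(Y,K)$ naturally in
$K$ \cite[Proposition 2.11 and Example 2.12]{Hoyois}. We use the same letter
for the compactum and the tower.

In a group, $[x,y]=xyx^{-1}y^{-1}$. A group is \emph{T-nilpotent} if, for each
sequence $x_1,x_2,\dots$ of its elements, the commutator
$[x_n,[x_{n-1},\dots,[x_2,x_1]\dots]]$ is trivial for some $n$, hence for all
larger $n$. This property holds for nilpotent groups, and passes to subgroups,
quotients and finite products.

\section{Automorphisms of locally constant stacks}\label{sec1}

\subsection{The monodromy action}

Let $Y$ be a tower and $p\colon Y\to K$ a map. After discarding finitely many
terms, $p$ comes from a map $Y_1\to K$. Let $p_j\colon Y_j\to K$ be the induced
maps, and set
$$G=\pi_1(\Map(Y,K),p),\qquad
G^j=\operatorname{im}\bigl(\pi_1(\Map(Y,Y_j),q_j)\to G\bigr).$$
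Thus $G$ is the group of classes of automorphisms of the stack $p$, and
$G^1\supset G^2\supset\cdots$.

\begin{defi}
A $G$-set is \emph{smooth} if each of its elements is fixed by some $G^j$.
\end{defi}

For a map $E\to K$, let $H_p(Y;E)$ be the set of components of the fibre of
$\Map(Y,E)\to\Map(Y,K)$ at $p$, that is, the set of classes of lifts of $p$.
The group $G$ acts on it by monodromy; we compose loops so that this is a left
action. For the evaluation map $K^{S^n}\to K$ one has
$$H_p(Y;K^{S^n})=\pi_n(\Map(Y,K),p),$$
and for $n=1$ the action is the conjugation of $G$ on itself.

\begin{lemma}\label{smooth}
The $G$-set $H_p(Y;E)$ is smooth. In particular, $G$ is smooth under
conjugation.
\end{lemma}

\begin{proof}
An element $v$ is represented by a lift $s\colon Y_j\to E$ of some $p_j$. If
$\gamma$ is a loop in $\Map(Y,Y_j)$ at $q_j$, then $s\gamma$ is a loop which
lifts $p_j\gamma$. Hence $p_j\gamma$ fixes $v$.
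\end{proof}

\subsection{Ladders and dominant subgroups}

In this subsection $N$ and $N'$ denote normal subgroups of $G$. A subquotient
$N/N'$ is regarded as a smooth $G$-set by conjugation.

\begin{defi}
Let $S$ be a smooth $G$-set and $(v_n)_{n\geq1}$ a sequence in $S$.
\begin{itemize}
\item[(i)] The sequence is \emph{$N$-Cauchy} if, for each $j$, one has
$v_{n+1}\in(N\cap G^j)v_n$ for all large $n$. For $N=G$ we say Cauchy.
\item[(ii)] It is an \emph{$N$-ladder} if there are elements
$z_n\in N\cap G^n$, called its steps, such that
$$z_nv_n=v_{n+1},\qquad z_nv_m=v_m\quad\text{for }m<n.$$
\item[(iii)] The set $S$ is \emph{complete} if all its Cauchy sequences are
eventually constant.
\end{itemize}
\end{defi}

Completeness passes to $G$-subsets. It also passes to quotients, since a tail
of a Cauchy sequence lifts to a Cauchy sequence by applying the same group
elements.

\begin{lemma}\label{extract}
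Let $(v_n)$ be $N$-Cauchy in a smooth $G$-set $S$, and let $\varphi$ be a
function on $S$ such that $\varphi(v_n)$ is not eventually constant. Then some
subsequence is an $N$-ladder on which consecutive values of $\varphi$ are
distinct.
\end{lemma}

\begin{proof}
Suppose $n_1<\dots<n_{s-1}$ chosen. Take $j_s\geq s$ such that $G^{j_s}$ fixes
$v_{n_1},\dots,v_{n_{s-1}}$. Then take $n_s>n_{s-1}$ such that all the $v_n$
with $n\geq n_s$ lie in one orbit of $N\cap G^{j_s}$ and, if $s>1$, such that
$\varphi(v_{n_s})\neq\varphi(v_{n_{s-1}})$. As $s$-th step, use any element of
$N\cap G^{j_s}$ which carries $v_{n_s}$ to $v_{n_{s+1}}$.
\end{proof}

\begin{defi}
The subgroup $N$ is \emph{dominant} if every smooth $G$-set which is not
complete contains an $N$-Cauchy sequence which is not eventually constant.
\end{defi}

By Lemma \ref{extract}, such a set then contains an $N$-ladder with
$v_{n+1}\neq v_n$ for all $n$. The group $G$ is dominant, and the trivial
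subgroup is dominant if and only if all smooth $G$-sets are complete. The next
lemma allows us to pass from the former to the latter in stages.

\begin{lemma}\label{descent}
Let $N'\subset N$, with $N$ dominant. Then $N'$ is dominant in each of the
following cases:
\begin{itemize}
\item[(i)] the $G$-set $N/N'$ is complete;
\item[(ii)] the group $N/N'$ is T-nilpotent;
\item[(iii)] the group $N/N'$ is solvable.
\end{itemize}
\end{lemma}

\begin{proof}
(i) It is enough to show that every $N$-ladder $(v_n)$ is $N'$-Cauchy. Let
$z_n$ be its steps, fix $m$, and set
$$y_m=z_m,\qquad y_n=z_ny_{n-1}z_n^{-1}\quad(n>m).$$
By induction, $y_n\in N\cap G^m$ and $y_nv_m=v_{n+1}$. The sequence $(y_n)$ is
Cauchy, so it is eventually constant modulo $N'$. Hence, for large $n$, the
element $y_ny_{n-1}^{-1}$ lies in $N'\cap G^m$, and it carries $v_n$ to
$v_{n+1}$.

(ii) Suppose that $N/N'$ is not complete. Then it contains an $N$-ladder
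$(v_n)$ such that all the elements $d_n=v_{n+1}v_n^{-1}$ are non trivial.
Since $z_n$ commutes with $v_{n-1}$ in $N/N'$, we have
$$[z_n,d_{n-1}]=v_{n+1}v_{n-1}^{-1}\cdot v_{n-1}v_n^{-1}=d_n.$$
This contradicts T-nilpotence. Hence (i) applies.

(iii) Apply (ii) to the successive terms of the derived series of $N/N'$.
\end{proof}

\subsection{A criterion for strong equivalence}

\begin{defi}
The map $p\colon Y\to K$ is \emph{tame} if all smooth $G$-sets are complete.
A space $K$ is tame if every map from a tower to $K$ is tame.
\end{defi}

By Lemma \ref{descent}(i), $p$ is tame as soon as $G$ is complete under
conjugation.

\begin{lemma}\label{compose}
If $p\colon Y\to K$ is tame, so is its composite with any map $K\to K'$.
\end{lemma}

\begin{proof}
The homomorphism $G\to G'$ sends $G^j$ onto $G'^j$. So a smooth $G'$-set is a
smooth $G$-set, with the same Cauchy sequences.
\end{proof}

\begin{prop}\label{criterion}
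Let $f\colon X\to Y$ be a shape equivalence of compacta and let
$p\colon Y\to K$ be tame. Then
$$f^{-1}\colon H_p(Y;E)\lra H_{pf}(X;E)$$
is bijective for every $E\to K$. In particular,
$\Map(Y,K)\to\Map(X,K)$ induces isomorphisms on all homotopy groups at $p$.
\end{prop}

\begin{proof}
Let $G_X^j$ be the image of $\pi_1(\Map(X,Y_j),q_jf)$ in
$\pi_1(\Map(X,K),pf)$, and set $E_j=Y_j\times_KE$. By the homotopy exact
sequence, the preimage of $q_j$ under $[Y,E_j]\to[Y,Y_j]$ is the set of orbits
$G^j\backslash H_p(Y;E)$. The same holds over $X$. Since $f$ is a shape
equivalence, we get for each $j$ a bijection
\begin{equation}\label{orbits}
G^j\backslash H_p(Y;E)\overset{\sim}{\lra}G^j_X\backslash H_{pf}(X;E).
\end{equation}

If $f^{-1}v=f^{-1}v'$, then $v'\in G^jv$ for all $j$, and $v'=v$ by Lemma
\ref{smooth}.

Now let $u\in H_{pf}(X;E)$. Choose $v_j\in H_p(Y;E)$ with
$f^{-1}v_j\in G_X^ju$. The injectivity of \eqref{orbits} gives
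$v_{j+1}\in G^jv_j$. So the sequence is Cauchy, and it is eventually equal to
some $v$. The proof of Lemma \ref{smooth} shows that $G_X^j$ fixes $f^{-1}v$
for large $j$. Hence $u=f^{-1}v$.

For the last assertion, take $E=K^{S^n}$.
\end{proof}

\section{Tame coefficients}\label{sec2}

\subsection{Monodromy on twisted cohomology}

Let $Y$ be a tower. In this subsection we take $p=q_1$, and we write
$\widetilde G$ and $\widetilde G^j$ for the corresponding groups.

A local system on $Y_1$ is a functor $M$ from the $\infty$-groupoid $Y_1$ to
spectra. Set
$$H^*(Y;M)=\varinjlim_jH^*(Y_j;M),$$
where $M$ is pulled back to $Y_j$. Since the $Y_j$ are finite, this commutes
with filtered colimits in $M$. We write $u\otimes a\in H^*(Y;M\otimes M')$ for
the cup product of classes with coefficients in $M$ and $M'$.

An element $z\in\widetilde G$ is represented by a self-homotopy of a bonding
map $Y_l\to Y_1$. It defines an automorphism $z_M$ of the pullback of $M$ to
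$Y_l$, which is natural in $M$ and compatible with tensor products. The
resulting action on $H^n(Y;M)$ is the monodromy action for the fibration
$\Omega^\infty\Sigma^nM$ over $Y_1$. It is therefore smooth, and
$z(u\otimes a)=zu\otimes za$.

A local system is \emph{induced} if it has the form $i_!W$, where
$i\colon\{x\}\to Y_1$ is a point, $W$ is a spectrum and $i_!$ is left adjoint
to restriction. Its stalk at $y$ is the tensor product of $W$ with the
suspension spectrum of the space of paths from $x$ to $y$. Classes with
induced coefficients play the role of compactly supported classes on a
universal covering.

\begin{prop}\label{support}
Let $M$ be a local system on $Y_1$ whose stalks are retracts of sums of finite
spectra. Let $\Phi$ be a finite sum of induced local systems and let
$a\in H^*(Y;\Phi)$. Then, for every Cauchy sequence $(v_n)$ in $H^*(Y;M)$, the
sequence $v_n\otimes a$ is eventually constant.
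\end{prop}

\begin{proof}
We may assume $\Phi=i_!W$. Suppose that the conclusion fails. By Lemma
\ref{extract} we may assume that $(v_n)$ is a ladder, with steps $z_n$, and
that
$$u_n=(v_{n+1}-v_n)\otimes a\neq0\qquad\text{for all }n.$$
After dropping finitely many terms, all the $z_n$ fix $a$.

\emph{The ladder is bounded.} For a spectrum $E$, regarded as a constant local
system, set $h(E)=H^*(Y;E\otimes\Phi)$. This is a functor from spectra to
$\widetilde G$-modules which commutes with filtered colimits. The projection
formula gives equivalences of local systems on $Y_1$
$$M\otimes\Phi\simeq i_!(M_x\otimes W)\simeq M_x\otimes\Phi,$$
and hence a $\widetilde G$-equivariant identification
$H^*(Y;M\otimes\Phi)=h(M_x)$. There are a finite spectrum $M_0$ and a map
$\iota\colon M_0\to M_x$ such that $v_1\otimes a$ lies in the image of
$h(\iota)$. This image is stable under $\widetilde G$, and
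$z_n(v_n\otimes a)=v_{n+1}\otimes a$. So it contains all the $u_n$.

Write $M_x$ as a retract of a sum of finite spectra. The map from $M_0$ to this
sum factors through a finite subsum $P$. We get maps $\pi\colon M_x\to P$ and
$\kappa\colon P\to M_x$ with $\kappa\pi\iota\simeq\iota$. Therefore
\begin{equation}\label{bounded}
\kappa\pi u_n=u_n\qquad\text{for all }n.
\end{equation}

\emph{The steps act by families of operators.} Let $F_l$ be the fibre of
$Y_l\to Y_1$ at $x$, and let $i_l\colon F_l\to Y_l$ be the projection. By base
change, the pullback of $E\otimes\Phi$ to $Y_l$ is $i_{l!}(E\otimes W)$. Hence
any family of maps $F_l\to\Map(E,E')$ induces a homomorphism $h(E)\to h(E')$.
This construction is compatible with sums, with pointwise composition and with
increasing $l$, and constant families act by the functoriality of $h$.

Let $z\in\widetilde G$ be represented on $Y_l$. A point of $F_l$ is a pair
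$(y,\gamma)$, where $\gamma$ is a path from $x$ to the image of $y\in Y_l$. The
projection formula identifies $M_y$ with $M_x$ by transport along $\gamma$.
Thus $z_M\otimes\id_\Phi$ acts on $h(M_x)$ as the family
$$F_l\lra\Map(M_x,M_x),\qquad(y,\gamma)\longmapsto\gamma^{-1}z_M(y)\gamma.$$
Let $\zeta_k$ be the family attached in this way to $z_{k+1}$, minus the
identity. Then $\zeta_ku_n=\bigl((z_{k+1}-1)(v_{n+1}-v_n)\bigr)\otimes a$, which
is $u_{n+1}$ for $k=n$ and $0$ for $k>n$. Set $\xi_k=\pi\zeta_k\kappa$. By
\eqref{bounded},
\begin{equation}\label{triangular}
\xi_n(\pi u_n)=\pi u_{n+1},\qquad\xi_k(\pi u_n)=0\quad\text{for }k>n.
\end{equation}

\emph{The ladder stops.} Apply Proposition \ref{PI} to the finite ring spectrum
$\End(P)$. It gives an integer $t$ and integers $\lambda_\sigma$, with
$\lambda_{\id}=1$, which depend only on $P$. The families
$\xi_1,\dots,\xi_t$ are defined on a common $F_l$, so
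$$\sum_{\sigma\in\Sym_t}\lambda_\sigma\,
\xi_{\sigma(t)}\cdots\xi_{\sigma(1)}(\pi u_1)=0.$$
If $\sigma\neq\id$, let $n$ be the least index with $\sigma(n)\neq n$. Then
$\sigma(n)>n$. By \eqref{triangular}, the first $n-1$ operators carry
$\pi u_1$ to $\pi u_n$, and the next one kills it. The term $\sigma=\id$ is
$\pi u_{t+1}$. So $\pi u_{t+1}=0$, and $u_{t+1}=0$ by \eqref{bounded}. This is
a contradiction.
\end{proof}

\subsection{Fibrations with split or solvable fibres}

\begin{thm}\label{extension}
Let $K\to B$ be a map whose fibres are all split, or all solvable. If $B$ is
tame, then $K$ is tame.
\end{thm}

The proof occupies this subsection. Fix $p\colon Y\to K$, coming from $Y_1$,
and let $G$ and $G_B$ be the groups attached to $p$ and to its composite with
$K\to B$. Let $N$ be the kernel of $G\to G_B$. The set $G/N$ embeds in $G_B$,
and Cauchy sequences are sent to Cauchy sequences. So $G/N$ is complete, and
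\emph{$N$ is dominant} by Lemma \ref{descent}(i).

Let $\cL=K\times_{K\times_BK}K$ be the space of vertical loops. It is a group
object over $K$, whose fibre at $x$ is the loop space $\Omega_xF$ of the fibre
$F$ of $K\to B$ through $x$. The group
$$V=H_p(Y;\cL)$$
is the fundamental group of the fibre of $\Map(Y,K)\to\Map(Y,B)$. Hence there
is a $G$-equivariant homomorphism $\partial\colon V\to G$ with image $N$. The
image under $\partial$ of any $G$-stable subgroup is normal in $G$.

Let $\Delta_1,\dots,\Delta_s$ be the closed simplices of $Y_1$, and let $Z_i$
be the tower of preimages of $\Delta_i$. Over $\Delta_i$ the group $\cL$ is
constant, say with fibre $\Omega_i$. Restriction gives a homomorphism
$$V\lra\prod_{i=1}^s[Z_i,\Omega_i].$$
Its kernel $V_1$ is $G$-stable, since restriction is compatible with
monodromy. The following is a twisted form of an argument of G.~W.~Whitehead
\cite[Chapter X]{Whitehead}.

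\begin{lemma}\label{LS}
The group $V_1$ is nilpotent.
\end{lemma}

\begin{proof}
Let $g,g'$ be sections of $\cL$ over a union of subpolyhedra $A\cup A'$ of some
$Y_j$, with $g$ trivial on $A$ and $g'$ trivial on $A'$. Then $(g,g')$ lifts
from $\cL\times_K\cL$ to the fibrewise wedge of two copies of $\cL$, on which
the commutator map is fibrewise null-homotopic. So $[g,g']$ is trivial on
$A\cup A'$. By induction, an iterated commutator of $i$ elements of $V_1$ is
trivial on $Z_1\cup\dots\cup Z_i$. Take $i=s$.
\end{proof}

If the fibres are solvable, then $V/V_1$ is solvable. Hence $V$ and $N$ are
solvable, and Lemma \ref{descent}(iii) proves the theorem in this case.

Assume from now on that the fibres are split. Let $R$ be the local system
$x\mapsto\Sigma^\infty_+\Omega_xF$ on $K$, that is, the fibrewise group ring of
$\cL$. Each stalk is a sum of copies of
$\Sph\oplus\Sigma^\infty\Omega_0F$, so it is a retract of a sum of finite
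spectra. Stabilisation gives a $G$-equivariant homomorphism
$$\eta\colon V\lra H^0(Y;R)^\times.$$
For any local system $M$ on $K$, transport along vertical loops is a map
$\mu\colon R\otimes M\to M$, and
\begin{equation}\label{action}
\mu(\eta(y)\otimes u)=\partial(y)\,u\qquad
\text{for }y\in V,\ u\in H^*(Y;M).
\end{equation}

\begin{prop}\label{stable}
For every local system $M$ on $K$, the $G$-set $H^*(Y;M)$ is complete.
\end{prop}

\begin{proof}
Suppose not. As $N$ is dominant, there is an $N$-ladder $(v_n)$, with steps
$z_n$, such that $u_n=v_{n+1}-v_n$ is never zero.

Let $d=\dim Y_1$. Let $S_i$ be the local system on $Y_1$ obtained by left Kan
extension of the constant system $\Sph$ on the $i$-skeleton. Then $S_{-1}=0$,
$S_d=\Sph$, and $S_i/S_{i-1}$ is a finite sum of induced systems, one for each
$i$-simplex. Let
$$b_i\in H^0(Y;\Sph/S_{i-1})$$
be the image of $1$ (these are stable analogues of the powers of the
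Berstein--Schwarz class). We have $b_0=1$ and $b_{d+1}=0$. We show by
descending induction on $i$ that $u_n\otimes b_i=0$ for all large $n$. For
$i=0$ this is the desired contradiction.

Choose $m$ with $u_m\otimes b_{i+1}=0$. Tensoring the cofibre sequence
$$S_i/S_{i-1}\lra\Sph/S_{i-1}\lra\Sph/S_i$$
with $M$, we see that $u_m\otimes b_i$ is the image of a class
$a\in H^*(Y;M\otimes S_i/S_{i-1})$. By the projection formula, the coefficient
system of $a$ is a finite sum of induced systems.

Choose $y_{m+1}\in V$ with $\partial(y_{m+1})=z_{m+1}$, and set
$y_n=z_n\cdot y_{n-1}$ for $n>m+1$, using the action of $G$ on $V$. Then
$\partial(y_n)=z_n\partial(y_{n-1})z_n^{-1}$, and by induction
$$\partial(y_n)v_{m+1}=v_{n+1},\qquad\partial(y_n)v_m=v_m.$$
Setting $r_n=\eta(y_n)-\eta(y_{n-1})$, we get from \eqref{action}
$$\mu(r_n\otimes u_m)=u_n\qquad(n>m+1).$$
Since $G^n$ is the image of $\widetilde G^n$, the sequence $\eta(y_n)$ is
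Cauchy for $\widetilde G$. Proposition \ref{support}, applied to the pullback
of $R$ to $Y_1$, gives $r_n\otimes a=0$ for large $n$. Hence
$r_n\otimes u_m\otimes b_i=0$, and applying $\mu$ we get $u_n\otimes b_i=0$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{extension}]
Let $V_0=\ker\eta$, and consider the normal subgroups
$$N=\partial V\ \supset\ \partial V_0\ \supset\ \partial(V_0\cap V_1)\
\supset\ 1$$
of $G$. We know that the first one is dominant.

The $G$-set $V/V_0$ embeds in $H^0(Y;R)$, which is complete by Proposition
\ref{stable}. So its quotient $N/\partial V_0$ is complete, and $\partial V_0$
is dominant by Lemma \ref{descent}(i).

The image of $V_0$ in $[Z_i,\Omega_i]$ consists of stably trivial classes, so
it is T-nilpotent by Proposition \ref{unstable}. Hence $V_0/(V_0\cap V_1)$ is
T-nilpotent, and $\partial(V_0\cap V_1)$ is dominant by Lemma
\ref{descent}(ii).

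This last group is nilpotent by Lemma \ref{LS}. Applying Lemma
\ref{descent}(ii) once more, the trivial subgroup is dominant. So $p$ is tame.
\end{proof}

\subsection{Shape equivalences of compacta}

\begin{cor}\label{Atame}
Every space in $\cA$ is tame.
\end{cor}

\begin{proof}
The point is tame, and condition (b) is Theorem \ref{extension}. A map from a
tower to a retract, or to a filtered colimit, of tame spaces factors through a
tame space, so it is tame by Lemma \ref{compose}.

Let $K$ and $K'$ be tame. The group attached to a map $Y\to K\times K'$ is a
product $G\times G'$. A Cauchy sequence in it projects to Cauchy sequences in
$G$ and $G'$, so it is eventually constant. Hence $K\times K'$ is tame.

Finally, the fibres of $K\times_BK'\to K\times K'$ are empty or equivalent to
loop spaces of $B$. Their own loop spaces are homotopy commutative, so these
fibres are solvable and $K\times_BK'$ is tame.
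\end{proof}

\begin{proof}[Proof of the Main Theorem]
The map $f^{-1}$ is bijective on components by hypothesis. By Proposition
\ref{criterion}, it is an equivalence as soon as every map $Y\to K$ is tame.
In case (i), this is Corollary \ref{Atame}.

In case (ii), every map from $Y$ to any space factors up to homotopy through a
member of $\cA$. Indeed this is true for the given inverse limit, and it
depends only on the functor $[Y,\cdot\,]$. We conclude by Corollary
\ref{Atame} and Lemma \ref{compose}.
\end{proof}

It remains to justify the examples given in the Introduction.

\begin{prop}\label{examples}
The following spaces are split: aspherical spaces, classifying spaces of Lie
groups, suspensions of finite complexes, simply connected closed 4-manifolds,
and finite products and finite wedges of simply connected split spaces.
\end{prop}

\begin{proof}
Let $\mathcal{C}$ be the class of connected pointed spaces which satisfy the
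condition imposed on $\Omega_0F$ in the definition. It contains the connected
finite complexes and all wedges of spheres of positive dimension. If it
contains $L$ and $L'$, then it contains $L\vee L'$, $L\wedge L'$ and any wedge
of copies of $L$. It also contains $L\times L'$ and $\Omega\Sigma L$, because
$$\Sigma(L\times L')\simeq\Sigma\bigl(L\vee L'\vee(L\wedge L')\bigr),\qquad
\Sigma\Omega\Sigma L\simeq\Sigma\bigvee_{n\geq1}L^{\wedge n},$$
the second equivalence being the James splitting.

If $F$ is aspherical, or is the classifying space of a Lie group, then
$\Omega_0F$ is equivalent to a connected finite complex. The universal covering
of the suspension of a finite complex is the suspension of a wedge of copies of
a connected finite complex. By Beben and Theriault \cite{BT}, the loop space of
a simply connected closed 4-manifold is a finite product whose factors are
circles and loop spaces of wedges of simply connected spheres. Products are
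clear, and for wedges one has the standard decomposition
$$\Omega(F\vee F')\simeq\Omega F\times\Omega F'\times
\Omega\Sigma(\Omega F\wedge\Omega F').\qedhere$$
\end{proof}

It follows that $\cA$ contains all suspensions (by filtered colimits), all
$n$-groupoids (by Postnikov towers) and all homogeneous spaces of Lie groups
(as fibres of maps of classifying spaces). In particular:

\begin{cor}
Let $Y$ be the limit of an inverse sequence of compact polyhedra. Assume that
each of them is a finite product of suspensions, aspherical polyhedra,
connected $H$-spaces, homogeneous spaces of Lie groups, simply connected closed
4-manifolds and iterated sphere bundles. Then every shape equivalence of
compacta with source or target $Y$ is a strong shape equivalence.
\end{cor}

\section*{Final comments}

By Proposition \ref{criterion} and Lemma \ref{compose}, the problem would have
a positive answer for all compacta if every finite complex were tame. We do not
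know whether this is so.

The splitting hypothesis enters at two points. In Proposition \ref{support},
the ladder lies in the image of a finite spectrum $M_0\to M_x$ whatever $M$ is.
To make the steps act on a finite spectrum, however, we need the maps $\pi$ and
$\kappa$. In Appendix \ref{appB}, the constant $\rho$ bounds the number of
stably trivial maps needed to kill a long smash product. Loop spaces of finite
complexes need not split, even stably \cite{Hubbuck}, so the general case
requires a new idea at both points.

\begin{appendix}

\section{A polynomial identity for finite ring spectra}\label{appA}

The next statement plays the role of the Amitsur--Levitzki theorem. The proof
is Regev's comparison of exponential with factorial growth \cite{Regev}. For a
prime $\ell$ and a finitely generated abelian group $A$, let $d_\ell(A)$ be the
dimension of $A/\ell A$. This number is subadditive in extensions and does not
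increase on passing to subgroups or quotients. We use the theorem of Henn
\cite{Henn} that the $\ell$-torsion of $\pi_{n+k}(S^n)$ has rank at most
$2^{k+1}$, but only through its consequence that $d_\ell(\pi_k\Sph)$ grows at
most exponentially in $k$.

\begin{aprop}\label{PI}
Let $E$ be a homotopy associative ring spectrum which is finite as a spectrum.
There are $t\geq1$ and integers $(\lambda_\sigma)_{\sigma\in\Sym_t}$, with
$\lambda_{\id}=1$, such that
$$\sum_{\sigma\in\Sym_t}\lambda_\sigma\,
\xi_{\sigma(t)}\cdots\xi_{\sigma(1)}=0$$
for every space $F$ and all $\xi_1,\dots,\xi_t\in E^0(F)$.
\end{aprop}

\begin{proof}
Let $J_t$ be the kernel of the homomorphism
$\Z[\Sym_t]\to[E^{\otimes t},E^{\otimes t}]$ given by permuting the factors.
Let $I_t\subset\Z$ be the ideal formed by the coefficients of $\id$ in elements
of $J_t$. As $J_t$ is an ideal, $I_t$ contains all the coefficients of its
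elements. Also $J_t\subset J_{t+1}$, so the ideals $I_t$ increase.

Suppose that none of them is $\Z$. Then they all lie in $\ell\Z$ for some prime
$\ell$. Thus $J_t\subset\ell\Z[\Sym_t]$, and
$$t!=d_\ell(\Z[\Sym_t]/J_t)\leq d_\ell\bigl([E^{\otimes t},E^{\otimes t}]\bigr)
\qquad\text{for all }t.$$
Let $E^\vee$ be the dual of $E$, and let $E\otimes E^\vee$ have $r$ cells, all
of dimension at least $-e$, with $e\geq0$. Then $(E\otimes E^\vee)^{\otimes t}$
has $r^t$ cells, of dimension at least $-te$. Hence the right-hand side is at
most $r^t\max_{k\leq te}d_\ell(\pi_k\Sph)$, which grows at most exponentially
in $t$. This is absurd.

So some $J_t$ contains an element in which $\id$ has coefficient $1$. Apply it
to the cup product
$\xi_t\otimes\dots\otimes\xi_1\in(E^{\otimes t})^0(F)$. The diagonal of $F$ is
symmetric, so permuting the factors of $E^{\otimes t}$ permutes the $\xi_i$.
Composing with the multiplication $E^{\otimes t}\to E$, and relabelling the
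permutations, we get the identity.
\end{proof}

\section{Commutators of stably trivial maps}\label{appB}

We begin with an unstable form of the usual ghost lemma.

\begin{alemma}\label{ghost}
Let $x_i\colon A_i\to C_i$, for $1\leq i\leq s$, be pointed maps such that each
$\Sigma^kx_i$ is null-homotopic. Let
$*=B_0\subset B_1\subset\dots\subset B_s=B$ be subcomplexes such that each
$B_i/B_{i-1}$ is equivalent to a $k$-fold suspension. Then
$x_1\wedge\dots\wedge x_s\wedge\id_B$ is null-homotopic.
\end{alemma}

\begin{proof}
The case $s=1$ is clear. In general, $x_1\wedge\id_B$ is null-homotopic on
$A_1\wedge B_1$. So it is homotopic to $g\circ(\id_{A_1}\wedge q)$, where
$q\colon B\to B/B_1$ is the quotient map. Set $x'=x_2\wedge\dots\wedge x_s$.
Then
$$x'\wedge x_1\wedge\id_B\simeq
(\id\wedge g)\circ(x'\wedge\id_{A_1}\wedge\id_{B/B_1})\circ(\id\wedge q),$$
and the middle map is null-homotopic by induction.
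\end{proof}

Let $F$ be a pointed space and $Z$ a tower. A class in $[Z,\Omega F]$ is
\emph{stably trivial} if it has the same image as the constant loop in
$[Z,\Omega^\infty\Sigma^\infty_+\Omega F]$.

\begin{aprop}\label{unstable}
If $F$ is split, the stably trivial classes form a T-nilpotent subgroup of
$[Z,\Omega F]$.
\end{aprop}

\begin{proof}
They form the kernel of a homomorphism to the units of a ring. Let
$x_1,x_2,\dots$ be stably trivial, and set $L=\Omega_0F$. Represent $x_i$ on a
term $Z_{j_i}$ of the tower on which it is already stably trivial. Restricting
to points, we see that it takes values in $L$. Thus $x_i$ is a pointed map
$(Z_{j_i})_+\to L$ from a finite complex, and some suspension of it is
null-homotopic.

The iterated commutator map $L^n\to L$ factors up to homotopy through
$L^{\wedge n}$, and so corresponds to a map $\Sigma L^{\wedge n}\to F$. Hence
it is enough to show that $\Sigma(x_1\wedge\dots\wedge x_n)$ is null-homotopic
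for some $n$.

Let $B_\alpha$ and $\rho$ be as in the definition of a split space. Choose
first $s\geq1$ with $(3/2)^s>\rho$, then $k$ such that
$\Sigma^kx_1,\dots,\Sigma^kx_s$ are null-homotopic, and set $t=2k+4$. Using the
suspension coordinate for one factor at a time, we see that
$\Sigma L^{\wedge t}$ is a retract of a wedge of spaces $\Sigma B$, where
$B=B_{\alpha_1}\wedge\dots\wedge B_{\alpha_t}$. The cells of such a $B$, other
than the base point, have dimensions in $[c,\rho c]$ for some $c\geq t$.

For $0\leq i\leq s$, let $B_i\subset B$ be the union of the cells of dimension
less than $(3/2)^ic$. Then $B_0=*$ and $B_s=B$. The cells of $B_i/B_{i-1}$ have
dimensions in $[m,3m/2]$ for some integer $m\geq2k+4$, hence in $[m,2m-k-2]$.
By the Freudenthal suspension theorem, all the attaching maps of such a complex
desuspend $k$ times, so it is equivalent to a $k$-fold suspension.

By Lemma \ref{ghost}, the map $x_1\wedge\dots\wedge x_s$ becomes null-homotopic
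after smashing with each $B$, and therefore after smashing with
$\Sigma L^{\wedge t}$. The map $\Sigma(x_1\wedge\dots\wedge x_{s+t})$ factors
through this last one.
\end{proof}

\end{appendix}

\end{document}
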